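\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wC}{\widehat{\C}}
\newcommand{\wR}{\widehat{\R}}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Piecewise geodesic Jordan curves: the Schwarzian derivative from a contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marshall, Rohde and Wang proved that the two Riemann maps of a piecewise geodesic Jordan curve share a rational Schwarzian derivative. Its poles lie at the vertices and have order at most two, their leading coefficients are given by the spiral rates, and they are simple where the curve is $C^1$. We give a short proof which uses no model curves and treats all vertices alike. The key step is to integrate $f''/f'$ over a small loop made of two half-circles. The classification of $C^1$ geodesic pairs, on which the original proof rests, then follows from the maximum principle.
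\end{abstract}

\section{Introduction}

A Jordan curve $\g$ on the Riemann sphere $\wC$, cut into edges by vertices $\zeta_1,\dots,\zeta_n$, is {\it piecewise geodesic} when every edge is a hyperbolic geodesic in the complement of the rest of the curve. Let $f$ map the two sides of $\g$ conformally onto the upper and lower half-planes. The main theorem of Marshall, Rohde and Wang \cite[Theorems 4.3 and 4.12]{MRW} says that the Schwarzian derivative of $f$ is
\begin{equation}\label{main}
S_f(z)=\sum_{j=1}^n\left(\frac{\frac12R_j^2+iR_j}{(z-\zeta_j)^2}+\frac{c_j}{z-\zeta_j}\right),
\end{equation}
where $R_j$ is the rate at which $\g$ spirals into $\zeta_j$. In particular, the poles are simple for $C^1$ curves. These curves minimize the Loewner energy, and the $c_j$ are related to its variation in \cite{BJRW}. The purpose of this paper is to give a simpler proof of \eqref{main}.

The proof in \cite{MRW} compares two consecutive edges with a model. It constructs a family of smooth models by conformal mapping and reflection, and a second family from the logarithmic spirals of \cite{KNS}. It then puts the possible weldings into normal forms, matches each with a model, and transfers the properties of the model by uniqueness of conformal welding. This classification is also outlined in \cite{RW} and is quoted in \cite{BJRW}. None of these steps is needed here. Their place is taken by two textbook facts, Bieberbach's bound for the second coefficient and the theorem on turning tangents.

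In Section~\ref{sec:welding}, we fix notation and reprove the elementary observation of \cite{MRW} that an edge is geodesic exactly when its welding is M\"obius (Lemma~\ref{edge}).

Section~\ref{sec:pairs} contains the main step. If $f$ sends a vertex to $\infty$, then $f''/f'$ is single-valued near that vertex. Lemma~\ref{pole} shows that it has a simple pole there and finds the residue. Corollary~\ref{shape} reads off the spiral rate and the smoothness of the curve. The idea of working with $f''/f'$ comes from the Schwarz--Christoffel formula. That formula is known to extend to surfaces glued from polygons by affine maps, see Ch\'eritat and Tahar \cite{CT}, and the statement of Lemma~\ref{pole} can be viewed as an instance of this extension. We use nothing from that theory. Our contribution is the direct proof of the lemma by shrinking contours and its application to piecewise geodesic curves.

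In Section~\ref{sec:curves}, we deduce \eqref{main} from Liouville's theorem (Theorem~\ref{schwarzian}).

Finally, Section~\ref{sec:explicit}, which is not needed for \eqref{main}, recovers the models of \cite{MRW} from Lemma~\ref{pole}. This includes the existence and uniqueness of $C^1$ geodesic pairs (Theorem~\ref{unique}).

\section{Welding maps}\label{sec:welding}

We write $\bH$ and $\bL$ for the upper and lower half-planes, $\D$ for the unit disk, and $\wR=\R\cup\{\infty\}$. Conformal maps are injective. Besides the theorems of Riemann and Carath\'eodory, we use the following two results.

{\bf Bieberbach's inequality} \cite[Chapter 1]{Pom}. If $h$ is analytic and injective in the disk with center $w$ and radius $\rho$, then $|h''(w)/h'(w)|\le4/\rho$.

{\bf Turning tangents} \cite{Hopf}. The argument of the tangent vector of a regular $C^1$ Jordan curve in $\C$, traced once clockwise, changes by $-2\pi$.

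A {\it chord} in a simply connected domain $D\subsetneq\wC$ is an open simple arc in $D$ which tends to a prime end in each direction. The two prime ends may coincide. If $\wC\sm D$ is a point, we regard that point as the only prime end.

Let $\g$ be an oriented Jordan curve in $\wC$, or an oriented chord in $D$. Let $\Om_+$ and $\Om_-$ be the complementary regions on its left and right. Choose conformal maps $f_+:\Om_+\to\bH$ and $f_-:\Om_-\to\bL$, write $h_\pm$ for their inverses, and put $f=f_\pm$ on $\Om_\pm$. By Carath\'eodory's theorem, $f_\pm$ extends homeomorphically to $\Om_\pm\cup\g$. It carries $\g$ onto $\wR$, or onto an open arc of $\wR$, traced in the increasing direction. The {\bf welding map} is $\om=f_-\circ h_+$, defined on $f_+(\g)$.

By an {\it edge} we mean an open subarc $e$ of $\g$ which is not dense in $\g$. We call $e$ {\bf geodesic} if it is a hyperbolic geodesic of $D_e=\Om_+\cup e\cup\Om_-$. This means that some conformal map $\Phi$ of $D_e$ onto $\C\sm(-\infty,0]$ takes $e$ onto $(0,\infty)$. The next lemma and its proof are essentially those of \cite[Lemma 3.4]{MRW}; see also \cite{W}.

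\begin{lemma}\label{edge}
An edge $e$ is geodesic if and only if $\om$ agrees on $f_+(e)$ with a M\"obius map $M$. In that case $h_\pm$ extends to a conformal map of $\bH\cup f_\pm(e)\cup\bL$ onto $D_e$, and the extensions satisfy $h_+=h_-\circ M$.
\end{lemma}

\begin{proof}
Let $e$ be geodesic. Replacing $\Phi$ by $1/\Phi$ if necessary, we have $\Phi(\Om_+)=\bH$ and $\Phi(\Om_-)=\bL$. Hence $f_\pm=M_\pm\circ\Phi$, where $M_\pm$ are M\"obius maps preserving $\bH$ and $\bL$. Take $M=M_-\circ M_+^{-1}$ and extend $h_\pm$ by $\Phi^{-1}\circ M_\pm^{-1}$.

Conversely, suppose $\om=M$ on $I=f_+(e)$. Since $\om$ preserves orientation, $M$ preserves $\bL$. The map equal to $h_+$ on $\bH\cup I$ and to $h_-\circ M$ on $\bL$ is a continuous bijection onto $D_e$, and it is conformal by Morera's theorem. Its inverse, followed by a M\"obius map taking $I$ onto $(0,\infty)$, serves as $\Phi$.
\end{proof}

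\section{Geodesic pairs}\label{sec:pairs}

\begin{definition}[\cite{MRW}]
A {\bf geodesic pair} with vertex $\zeta$ is a chord $\g=\g_1\cup\{\zeta\}\cup\g_2$, traced in this order, whose edges $\g_1$ and $\g_2$ are both geodesic. Its {\bf spiral rate} at $\zeta\in\C$ is the limit of
$$\frac{d\arg(z-\zeta)}{d\log|z-\zeta|}$$
as $z\to\zeta$ along $\g$.
\end{definition}

In this section $\g$ is a geodesic pair with vertex $0$, and we normalize so that $f_+(0)=f_-(0)=\infty$. Then $h_\pm(w)\to0$ as $w\to\infty$. The arcs $f_\pm(\g_1)$ contain all large positive numbers, and the arcs $f_\pm(\g_2)$ contain all large negative numbers. The two M\"obius maps given by Lemma~\ref{edge} fix $\infty$, so
\begin{equation}\label{affine}
h_+(x)=h_-(a_kx+b_k)\quad\text{for } x\in f_+(\g_k),\quad k=1,2,
\end{equation}
with $a_k>0$ and $b_k\in\R$. Set
\begin{equation}\label{R}
R=\frac1{2\pi}\log\frac{a_1}{a_2}.
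\end{equation}
Near each point of $\g_k$, both $f_+$ and $f_-$ extend conformally, and $f_-=a_kf_++b_k$. Therefore $P=f''/f'$ extends analytically to a punctured disk about $0$. Differentiating $f_\pm'(h_\pm)\,h_\pm'=1$ logarithmically gives
\begin{equation}\label{change}
P(z)\,dz=-\frac{h_\pm''(w)}{h_\pm'(w)}\,dw,\qquad z=h_\pm(w).
\end{equation}

\begin{lemma}\label{pole}
The function $P$ has a simple pole at $0$ with residue $-2+iR$.
\end{lemma}

\begin{proof}
For large $T$, let $C_+$ be the half-circle in $\overline\bH$ from $T$ to $-T$, and let $C_-$ be the half-circle in $\overline\bL$ from $-a_2T+b_2$ to $a_1T+b_1$. By \eqref{affine},
$$\Gamma=h_+(C_+)\cup h_-(C_-)$$
is a Jordan curve, and it shrinks to $0$ as $T\to\infty$. It is $C^1$ because both half-circles are perpendicular to $\R$ and $a_k>0$. On its way from $\partial D$ to $0$, the edge $\g_1$ meets $\Gamma$ only at $h_+(T)$, where it crosses from the left of $\Gamma$ to the right. Hence $\Gamma$ surrounds $0$ clockwise. If $P(z)=\sum p_mz^m$ is the Laurent expansion, then \eqref{change} gives
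\begin{equation}\label{coeff}
2\pi i\,p_{-m-1}=-\int_\Gamma z^mP(z)\,dz=\sum_\pm\int_{C_\pm}h_\pm^m\,\frac{h_\pm''}{h_\pm'}\,dw .
\end{equation}

First let $m\ge1$. For $w\in C_\pm$, the real points of the disk with center $w$ and radius $|w|/2$ all lie in one of the two arcs $f_\pm(\g_k)$. By Lemma~\ref{edge}, $h_\pm$ extends conformally to this disk, with values near $0$. Bieberbach's inequality gives
$$\left|\frac{h_\pm''(w)}{h_\pm'(w)}\right|\le\frac8{|w|}=O(1/T).$$
The half-circles have length $O(T)$, and $h_\pm\to0$ uniformly on them. Letting $T\to\infty$ in \eqref{coeff}, we get $p_{-m-1}=0$.

For $m=0$, the right side of \eqref{coeff} is the sum of the increments of $\log h_\pm'$ along $C_\pm$. By \eqref{affine}, its real part is
$$\log\left|\frac{h_+'(-T)}{h_-'(-a_2T+b_2)}\right|-\log\left|\frac{h_+'(T)}{h_-'(a_1T+b_1)}\right|=\log a_2-\log a_1=-2\pi R.$$
Since $\arg h_\pm'=\arg dz-\arg dw$, its imaginary part is the turning of the tangent of $\Gamma$ minus that of the two half-circles. This is $-2\pi-2\pi$. Thus $2\pi i\,p_{-1}=-2\pi R-4\pi i$, and $p_{-1}=-2+iR$.
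\end{proof}

\begin{cor}\label{shape}
The spiral rate of $\g$ at $0$ exists and equals $R$. Moreover, $\g$ is $C^1$ near $0$ if and only if $R=0$.
\end{cor}

\begin{proof}
Let $h=h_\pm$ and $z=h(w)$, and let $w\to\infty$ in the closed half-plane. By \eqref{change} and Lemma~\ref{pole}, $(h/h')'=1+zP(z)\to-1+iR$. Integrating along rays and dividing by $w$, we obtain
\begin{equation}\label{asym}
\frac{zf'(z)}{f(z)}=\frac{h(w)}{w\,h'(w)}\longrightarrow-1+iR.
\end{equation}
The edges are parametrized near $0$ by $z=h_+(x)$ with $x\to\pm\infty$, and \eqref{asym} says that
$$x\,\frac{d}{dx}\bigl(\log|z|+i\arg z\bigr)\longrightarrow-\frac{1+iR}{1+R^2}.$$
Dividing the imaginary part by the real part shows that the spiral rate is $R$. If $R\ne0$, then $\arg z$ is unbounded on each edge, so there is no tangent at $0$.

If $R=0$, then the logarithmic derivative $2/z+P(z)$ of $z^2f_+'(z)$ is analytic at $0$. So $z^2f_+'(z)$ has a finite limit $\alpha\ne0$ as $z\to0$. The parametrization $z=g(t)=h_+(-1/t)$ of $\g$ is continuous at $t=0$, and by \eqref{asym}
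$$g'(t)=\frac{f_+(z)^2}{f_+'(z)}=\left(\frac{f_+(z)}{zf_+'(z)}\right)^2z^2f_+'(z)\longrightarrow\alpha\qquad\text{as } t\to0.$$
Hence $g$ is $C^1$ near $0$, with $g'(0)\neq0$.
\end{proof}

\section{Piecewise geodesic curves}\label{sec:curves}

A Jordan curve $\g\subset\wC$ is {\bf piecewise geodesic} with vertices $\zeta_1,\dots,\zeta_n$, $n\ge2$, if every component of $\g\sm\{\zeta_1,\dots,\zeta_n\}$ is a geodesic edge. By Lemma~\ref{edge}, these are exactly the Jordan curves with piecewise M\"obius welding.

Recall that $S_f=(f''/f')'-\frac12(f''/f')^2$ is analytic wherever $f$ is meromorphic and locally injective. For a M\"obius map $M$ we have $S_{M\circ f}=S_f$ and $S_{f\circ M}=(S_f\circ M)(M')^2$.

\begin{thm}[Marshall, Rohde and Wang]\label{schwarzian}
Let $\g\subset\wC$ be a piecewise geodesic Jordan curve with vertices $\zeta_1,\dots,\zeta_n\in\C$, and let $f$ map its two sides conformally onto $\bH$ and $\bL$. Then $\g$ has a spiral rate $R_j$ at each $\zeta_j$, and $R_j=0$ if and only if $\g$ is $C^1$ near $\zeta_j$. There are constants $c_j$ such that
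$$S_f(z)=\sum_{j=1}^n\left(\frac{\frac12R_j^2+iR_j}{(z-\zeta_j)^2}+\frac{c_j}{z-\zeta_j}\right),$$
and $S_f(z)=O(z^{-4})$ as $z\to\infty$. In particular, if $\g$ is $C^1$, then
\begin{equation}\label{smooth}
S_f(z)=\sum_{j=1}^n\frac{c_j}{z-\zeta_j}\qquad\text{and}\qquad\sum_{j=1}^nc_j\zeta_j^m=0\quad\text{for } m=0,1,2.
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{edge}, the maps $f_+$ and $f_-$ extend conformally across each edge, and the two extensions differ by a M\"obius map. So $S_f$ extends analytically to $\C\sm\{\zeta_1,\dots,\zeta_n\}$. For the same reason the Schwarzian derivative of $f(1/z)$ is analytic at $0$, which means that $S_f(z)=O(z^{-4})$ at $\infty$.

The two edges at $\zeta_j$ form a geodesic pair in the complement of the rest of $\g$. Corollary~\ref{shape} therefore gives the assertions about $R_j$. Since $S_f$ does not depend on the choice of $f_\pm$, we may assume $f_\pm(\zeta_j)=\infty$. By Lemma~\ref{pole} and Corollary~\ref{shape}, $f''/f'$ then has a simple pole at $\zeta_j$ with residue $\lambda=-2+iR_j$. So $S_f$ has at most a double pole there, and the coefficient of $(z-\zeta_j)^{-2}$ is
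$$-\lambda-\tfrac12\lambda^2=\tfrac12R_j^2+iR_j.$$
By Liouville's theorem, $S_f$ is the sum of its principal parts. The three relations in \eqref{smooth} express the vanishing of the coefficients of $z^{-1}$, $z^{-2}$ and $z^{-3}$ at $\infty$.
\end{proof}

\begin{remark}
If $\infty$ is a vertex, the same proof gives \eqref{main} with the sum taken over the finite vertices. In that case $S_f(z)=(\frac12R^2+iR)z^{-2}+O(z^{-3})$ at $\infty$, where $R$ is the spiral rate of $1/\g$ at $0$.
\end{remark}

\section{Explicit computation of geodesic pairs}\label{sec:explicit}

We now derive the models of \cite{MRW} from Lemma~\ref{pole}.

\subsection{$C^1$ geodesic pairs}

For $c\in\R$, consider the function
$$G(z)=\frac12\left(z+\frac1z\right)-ic\log z$$
introduced for this purpose in \cite{MRW}. Its imaginary part $v_c$ is single-valued. For $z=e^{-s+it}$ with $s>0$,
$$v_c(z)=cs-\sinh s\,\sin t=s\bigl(c-\Im\Psi(z)\bigr),\qquad\text{where}\quad\Psi(z)=\frac{\sinh s}{s}\,e^{it}.$$
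Since $(\sinh s)/s$ increases from $1$ to $\infty$, the map $\Psi$ extends to a homeomorphism of $\overline\D$ onto $\wC\sm\D$. It sends $0$ to $\infty$, fixes each point of $\partial\D$, and commutes with rotations. It carries
$$Z_c=\{0\}\cup\{z:0<|z|<1,\ v_c(z)=0\}$$
onto the part of the line $\{\Im w=c\}\cup\{\infty\}$ outside $\overline\D$. So $Z_c$ is a chord of $\D$ exactly when $c=\sin\theta$ for some $\theta\in[-\pi/2,\pi/2]$. Its endpoints are then $e^{i\theta}$ and $-e^{-i\theta}$, and its two sides are $\{v_c>0\}$ and $\{v_c<0\}$.

\begin{thm}[{cf.\ \cite[Corollary 2.3 and Theorem 3.9]{MRW}}]\label{unique}
Let $D\subsetneq\C$ be simply connected, let $p,q$ be prime ends of $D$, possibly equal, and let $\zeta\in D$. Up to orientation, exactly one $C^1$ geodesic pair has endpoints $p,q$ and vertex $\zeta$. For $D=\D$, $p=e^{i\theta}$, $q=-e^{-i\theta}$ and $\zeta=0$, it is $Z_{\sin\theta}$. Its edges consist of the points $re^{it}$ with
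$$\sin t=\sin\theta\;\frac{2r\log(1/r)}{1-r^2},\qquad 0<r<1,$$
and branches of $G$, with $c=\sin\theta$, map its sides conformally onto $\bH$ and $\bL$.
\end{thm}

\begin{proof}
By conformal invariance, we may assume $D=\D$ and $\zeta=0$.

Let $\g$ be a $C^1$ geodesic pair, with $f$ normalized as in Section~\ref{sec:pairs}. Corollary~\ref{shape} gives $a_1=a_2$, and after scaling $f_-$ we have $a_1=a_2=1$. Then $f'$ extends analytically, and $v=\Im f$ harmonically, to $\D\sm\{0\}$. By Lemma~\ref{pole}, $f'$ has a double pole at $0$. After rotating $\g$ and multiplying $f$ by a positive constant,
$$f'(z)=-\frac1{2z^2}-\frac{ic}{z}+O(1)$$
for some $c\in\C$. The integral of $dv=\Im(f'\,dz)$ around $0$ vanishes, so $c$ is real. Now $f'-G'$ is analytic in $\D$, and hence $v-v_c$ extends harmonically to $\D$.

As $|z|\to1$, the value $f(z)$ leaves every compact subset of $\bH\cup\bL$. It stays bounded, because $h_\pm(w)\to0$ as $w\to\infty$. So $v\to0$ at $\partial\D$, as does $v_c$. The maximum principle gives $v=v_c$, that is, $\g=Z_c$. Undoing the rotation, we see that $\Psi(\g)$ is the part outside $\overline\D$ of a line which meets $\partial\D$ exactly in $\{p,q\}$. There is only one such line, which proves uniqueness.

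For existence, rotate so that $p=e^{i\theta}$ and $q=-e^{-i\theta}$, and put $c=\sin\theta$. Orient $Z_c$ so that $\Om_\pm=\{\pm v_c>0\}$, and let $e$ be either of its edges. The other edge is a graph $t=\tau(s)$ with $\tau$ continuous and bounded. Define a branch of $G$ on $D_e$ by taking $\tau(s)<t<\tau(s)+2\pi$. Then $G\to\infty$ at $0$, and $\Im G\to0$ at every other boundary point of $\Om_\pm$. So $G:\Om_+\to\bH$ and $G:\Om_-\to\bL$ are proper maps. Since
$$G'(z)=\frac{(z-p)(z-q)}{2z^2}$$
has no zeros in $\D$, they are coverings, and hence conformal. The resulting welding is the identity on $G(e)$, so $e$ is geodesic by Lemma~\ref{edge}. Finally, $G''/G'$ has residue $-2$ at $0$. By Lemma~\ref{pole} and Corollary~\ref{shape}, $Z_c$ is $C^1$.
\end{proof}

\begin{remark}
From $G''/G'=-2/z+2i\sin\theta+O(z)$ we get $S_G(z)=4i\sin\theta/z+O(1)$. This is the residue formula of \cite[Corollary 3.11]{MRW}.
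\end{remark}

\subsection{Geodesic pairs with spirals}

\begin{cor}[{cf.\ \cite[Theorem 3.9 and Corollary 3.10]{MRW}}]
Let $\g$ be a geodesic pair in $D$ with vertex $0$ and spiral rate $R$. If $R\ne0$, then a conformal map defined near $0$ takes the two edges into logarithmic spirals of rate $R$. If $D=\C$, then the edges are themselves logarithmic spirals when $R\neq0$, and $\g$ is a line when $R=0$.
\end{cor}

\begin{proof}
If $R\ne0$, then $a_1\ne a_2$. By adding real constants to $f_\pm$ we can arrange that $b_1=b_2=0$ in \eqref{affine}. Then $zf'/f$ is single-valued near $0$. By \eqref{asym} it is analytic at $0$, with value $\mu=-1+iR$. Hence $f'/f=\mu\varphi'/\varphi$, where $\varphi(z)=ze^{u(z)}$ and $u$ is analytic near $0$. Integrating gives $\varphi(h_+(w))=Cw^{1/\mu}$ for large $w\in\overline\bH$. For real $w$ this describes the two spirals.

If $D=\C$, then $\g\cup\{\infty\}$ is a Jordan curve, and we normalize so that also $f_\pm(\infty)=0$. This gives $b_1=b_2=0$ for every value of $R$, so $zf'/f$ is entire. It has a finite limit at $\infty$, by \eqref{asym} applied to the geodesic pair formed by the edges $1/\g_k$ and the map $-1/f(1/z)$. So it is constant, and $h_+(w)=Cw^{1/\mu}$ on all of $\overline\bH\sm\{0\}$.
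\end{proof}

\end{document}
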